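\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pos}{\mathbb{Z}_{\geq 0}[v^{\pm 1}]}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\us}{\underline{s}}

\title{Pattern maps and twisted hybrid bases for arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Billey and Braden bounded the values at $1$ of the Kazhdan-Lusztig polynomials of a finite Weyl group from below in terms of patterns, and conjectured the same bound for all finite Coxeter groups. We prove it for every Coxeter group and every reflection subgroup cut out by a linear subspace of the root space. We also prove a companion bound for the inverse Kazhdan-Lusztig polynomials. Both come from graded statements: to each real linear form we attach a twisted hybrid basis of the Hecke algebra, and we show that the transition matrices between this basis and the canonical basis are positive in one direction and alternating in the other. The first property is obtained from a filtration of Soergel bimodules by cosets. The second is obtained by lifting the indecomposable Soergel bimodules of the subgroup to linear complexes.
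\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, with set of reflections $T$ and Bruhat order $\leq$. Write $P_{x,w}$ for its Kazhdan-Lusztig polynomials \cite{KL} and $Q_{x,w}$ for the inverse polynomials. In the symmetric group, many properties of $P_{x,w}$ are governed by the patterns which occur in $x$ and $w$. Billey and Braden \cite{BB} explained this by means of the \emph{pattern map} $\phi:W\to W'$ onto a parabolic subgroup $W'$, not necessarily standard. It is defined by $x=\phi(x)d$, where $d$ is the shortest element of $W'x$. For finite Weyl groups they bounded $P_{x,w}(1)$ from below using the polynomials of $W'$, and they conjectured that their bound holds for every finite Coxeter group \cite[Section 3]{BB}.

Their proof uses Braden's hyperbolic localization theorem \cite{Br} on the flag variety, so it does not reach the non-crystallographic groups. In infinite groups there is also a larger class of subgroups to consider. Call a subgroup \emph{flat} if it is generated by the reflections whose roots lie in a given linear subspace. Parabolic subgroups are flat, and the converse holds for finite $W$. It already fails in type $\widetilde{A}_2$.

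We mark the objects attached to $W'$ with a prime, and order each coset $W'x$ by pulling back the Bruhat order of $W'$ along $\phi$. Our first result is the following (Section \ref{sec:patterns}).

\begin{theorem}[Pattern inequalities]\label{thm:A}
Let $W'$ be a flat subgroup of $W$ and let $x,w\in W$.
\begin{enumerate}
\item With $y$ running over the maximal elements of $\{y\in W'x\mid y\leq w\}$,
$$P_{x,w}(1)\geq\sum_y P'_{\phi(x),\phi(y)}(1)\,P_{y,w}(1).$$
\item With $y$ running over the minimal elements of $\{y\in W'w\mid y\geq x\}$,
$$Q_{x,w}(1)\geq\sum_y Q_{x,y}(1)\,Q'_{\phi(y),\phi(w)}(1).$$
\end{enumerate}
\end{theorem}

For finite $W$, part (1) is the conjecture of Billey and Braden, and the two parts are exchanged by multiplication by the longest element. For infinite $W$ this symmetry is lost and we need two different arguments.

Both inequalities are specializations of positivity properties in the Hecke algebra $\He$, whose canonical basis we denote by $\{C_w\}$. A flat subgroup is cut out by a single linear form $\lambda$. This form selects a lift of each $x\in W$ to the Artin-Tits group, and hence a twisted standard basis $\{H^\lambda_x\}$ of $\He$. Combining these elements, coset by coset, with the Kazhdan-Lusztig polynomials of $W'$ gives the \emph{twisted hybrid basis} $\{C^\lambda_y\}$ of Definition \ref{def:hybrid}. We prove (Theorems \ref{thm:direct} and \ref{thm:inverse}):

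\begin{theorem}[Twisted hybrid positivity]\label{thm:B}
For every real linear form $\lambda$ and all $y,w\in W$,
\begin{equation}\label{eq:pos1}
C_y^\lambda\, C_w\in\sum_{z\in W}\Pos\, C_z^\lambda,
\end{equation}
\begin{equation}\label{eq:pos2}
C_y^\lambda\in\sum_{x\in W}(-1)^{\ell(y)-\ell(x)}\,\Pos\, C_x.
\end{equation}
\end{theorem}

Let us describe what was known. For dominant $\lambda$, the subgroup $W'$ is standard parabolic and $\{C_y^\lambda\}$ is the hybrid basis of Grojnowski and Haiman, who proved \eqref{eq:pos1} in this case for Weyl groups of symmetrizable Kac-Moody algebras \cite{GH}. Still for dominant $\lambda$, but for arbitrary $W$, Xie and Zhou \cite{XZ} recently proved \eqref{eq:pos1} for $y=e$, and Gan, Xie and Zhou \cite{GXZ} proved \eqref{eq:pos2}. At the other extreme, where $W'$ is trivial, Gobet \cite{Go} proved \eqref{eq:pos1}, as well as \eqref{eq:pos2} for $\pm\lambda$ in the Tits cone. Billey and Braden also report that an inequality equivalent to theirs appears in an unpublished preprint of Dyer \cite{DyRank}, which we have not seen.

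For \eqref{eq:pos1} we filter a Soergel bimodule by the cosets of $W'$, in an order prescribed by $\lambda$, and show that the layers are Soergel bimodules for $W'$. This takes the place of Braden's theorem. The proof combines the twisted support filtrations of \cite{Go} with a splitting argument from \cite{XZ}.

For \eqref{eq:pos2} the difficulty is that, when $W'$ is not parabolic, its simple reflections cannot be conjugated into $S$ simultaneously. There is then no evident complex with class $C^\lambda_y$. We construct one by lifting idempotents, using an orthogonality relation between twisted Rouquier complexes (Proposition \ref{prop:orth}), and prove that it is linear (Proposition \ref{prop:linear}). Both halves of the paper rely on Soergel's conjecture, proved by Elias and Williamson \cite{EW}.

\section{Flat subgroups and pattern maps}

This section fixes notation and describes how the cosets of a flat subgroup behave under right multiplication by $S$.

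\subsection{The representation}
Let $\h$ be the real representation of $W$ used in \cite{So} and \cite{EW}. The simple roots $\alpha_s\in\h^*$ are linearly independent, so are the simple coroots $\alpha_s^\vee\in\h$, and $\alpha_s(\alpha_t^\vee)=-2\cos(\pi/m_{st})$. The representation is \emph{reflection faithful}: it is faithful, and the elements whose fixed space is a hyperplane are those of $T$.

Let $\alpha_t$ and $\alpha_t^\vee$ be the positive root and coroot of $t\in T$. Then $tx>x$ if and only if $x^{-1}\alpha_t$ is positive. Put $N(x)=\{t\in T\mid tx<x\}$, and fix $\rho\in\h^*$ which is positive on the simple coroots.

From now on we fix $\lambda\in\h^*$ and set
$$T'=\{t\in T\mid\lambda(\alpha_t^\vee)=0\},\qquad W'=\langle T'\rangle .$$
Since $W'$ fixes $\lambda$, we have $W'\cap T=T'$. Every flat subgroup is of this form. Indeed $\alpha_t\mapsto\alpha_t^\vee$ extends to a linear isomorphism between the spans, and as $T$ is countable, a general form vanishing on a subspace vanishes on no coroot outside it.

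\subsection{Cosets}
We use the following results of Dyer \cite{DySub}, \cite{DyGraph}. The group $W'$ is a Coxeter group, possibly of infinite rank, with reflections $T'$ and simple reflections
$$S'=\{r\in T'\mid N(r)\cap T'=\{r\}\}.$$
Each coset $W'x$ contains exactly one element $d$ of
$$D=\{d\in W\mid N(d)\cap T'=\emptyset\},$$
namely its shortest element. If $x=\phi(x)d$, then $N(x)\cap T'=N'(\phi(x))$. In particular, $z\leq' u$ implies $zd\leq ud$.

Let $X=W'd$ with $d\in D$, and let $s\in S$. The number $\lambda(x\alpha_s^\vee)$ is the same for all $x\in X$. We call $s$ \emph{neutral} for $X$ if this number is zero. Since $N(d)$ and $N(ds)$ differ only by $dsd^{-1}$, there are two cases:
\begin{itemize}
\item if $s$ is neutral for $X$, then $Xs=X$ and $dsd^{-1}\in S'$;
\item otherwise $Xs\neq X$ and $ds\in D$.
\end{itemize}

\subsection{An orientation of the Bruhat graph}
Let $t\in T$ and $x<tx$. We draw an arrow $x\to tx$ if $\lambda(\alpha_t^\vee)\geq0$, and an arrow $tx\to x$ otherwise. On each coset this is the Bruhat graph of $W'$.

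A subset $U\subseteq W$ is \emph{open} if $x\in U$ and $x\to y$ imply $y\in U$. A difference of two nested open sets is \emph{locally closed}. An enumeration $x_1,\dots,x_n$ of a finite subset of $W$ is \emph{admissible} if $x_i\to x_j$ implies $j<i$.

\begin{lemma}\label{lem:order}
Let $s\in S$.
\begin{enumerate}
\item Every finite set $\Omega\subseteq W$ with $\Omega s=\Omega$ has an admissible enumeration in which $x$ and $xs$ are adjacent for all $x\in\Omega$.
\item For every coset $X$, there are open sets $U'\subseteq U$, stable under right multiplication by $s$, with $U\setminus U'=X\cup Xs$. Moreover $X$ is locally closed.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu\in\h^*$ and $\omega\in\h$ put $\kappa_{\mu,\omega}(x)=-(x^{-1}\mu)(\omega)$. Then
\begin{equation}\label{eq:kappa}
\kappa_{\mu,\omega}(tx)-\kappa_{\mu,\omega}(x)=\mu(\alpha_t^\vee)\,(x^{-1}\alpha_t)(\omega).
\end{equation}
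Choose $\omega$ on which $\alpha_s$ vanishes and the other simple roots are positive. Let $a=\kappa_{\lambda,\omega}$ and $b=\kappa_{\rho,\omega}$. Both functions are invariant under $x\mapsto xs$, and $a$ is constant on cosets.

Consider an arrow $x\to tx$ with $tx\neq xs$. By \eqref{eq:kappa}, either $t\notin T'$ and $a$ increases strictly, or $t\in T'$, $a$ is unchanged and $b$ increases strictly. To get (1), list the pairs $\{x,xs\}$ by lexicographically decreasing $(a,b)$, and put the head of the arrow first in each pair.

For (2), let $U'=\{x\mid a(x)>a(X)\}$ and $U=U'\cup X\cup Xs$. If $Xs\ne X$, all arrows between these two cosets point in the same direction. Hence $U'\cup X$ or $U'\cup Xs$ is open, and $X$ is locally closed.
\end{proof}

\section{Twisted hybrid bases}

\subsection{Hecke algebras}
The Hecke algebra $\He$ is the $\mathbb{Z}[v^{\pm1}]$-algebra with standard basis $\{H_x\}$ and quadratic relations $H_s^2=1+(v^{-1}-v)H_s$. The canonical basis is normalized by $C_s=H_s+v$. We write
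$$C_w=\sum_x h_{x,w}H_x,\qquad H_w=\sum_x(-1)^{\ell(w)-\ell(x)}g_{x,w}C_x .$$
Thus $h_{x,w}\in\mathbb{Z}[v]$, $h_{x,w}(1)=P_{x,w}(1)$ and $g_{x,w}(1)=Q_{x,w}(1)$.

\subsection{Braids attached to a linear form}\label{sub:braids}
Let $\sigma_s$, $s\in S$, be the generators of the Artin-Tits group of $W$. Call $\mu\in\h^*$ \emph{generic} if it vanishes on no coroot. For such a form there are unique braids $\beta_x^\mu$, $x\in W$, satisfying
\begin{equation}\label{eq:braid}
\beta^\mu_e=1,\qquad \beta^\mu_{xs}=\beta^\mu_x\,\sigma_s^{\varepsilon},\quad\text{where }\varepsilon=\operatorname{sgn}\mu(x\alpha_s^\vee).
\end{equation}
Indeed, the set $\{t\mid\mu(\alpha_t^\vee)<0\}$ is biclosed, so by a lemma of Dyer the braid obtained by applying \eqref{eq:braid} along a reduced word for $x$ does not depend on the word (see \cite[Section 3.2]{Go}, with left and right exchanged). The rule for $xs<x$ is the rule for the pair $(xs,s)$. Consequently $\beta_x^\mu$ can be computed along any word for $x$, reduced or not.

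Our form $\lambda$ need not be generic. Let $\varepsilon^\pm(x,s)$ be the sign of $(\lambda\pm\delta\rho)(x\alpha_s^\vee)$ for small $\delta>0$. If $s$ is not neutral for $W'x$, both signs equal that of $\lambda(x\alpha_s^\vee)$. If $s$ is neutral, then $\varepsilon^\pm(x,s)$ is $\pm1$ for $xs>x$ and $\mp1$ for $xs<x$. Any finitely many of the signs $\varepsilon^+(x,s)$ are realized by a single generic form, and likewise for $\varepsilon^-$. Hence \eqref{eq:braid}, with these signs, defines braids $\beta_x^+$ and $\beta_x^-$.

Let $H_x^\lambda$ be the image of $\beta_x^+$ under $\sigma_s\mapsto H_s$, and let $\ell_\lambda(x)$ be the exponent sum of $\beta_x^+$. If $x\to xs$, then
\begin{equation}\label{eq:step}
H^\lambda_{xs}=H^\lambda_xH_s,\qquad \ell_\lambda(xs)=\ell_\lambda(x)+1 .
\end{equation}
We also have
\begin{equation}\label{eq:length}
\ell_\lambda(ud)=\ell'(u)+\ell_\lambda(d)\qquad(u\in W',\ d\in D).
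\end{equation}
To see this, pass from $x=ud$ to $xs$. If $s$ is neutral, then $d$ is unchanged, while $\ell_\lambda(x)$ and $\ell'(u)=|N(x)\cap T'|$ change by the same amount. If not, then $u$ is unchanged, while $\ell_\lambda(x)$ and $\ell_\lambda(d)$ change by the same amount.

\begin{definition}\label{def:hybrid}
For $u\in W'$ and $d\in D$, set
$$C^\lambda_{ud}=\sum_{z\in W'}h'_{z,u}\,H^\lambda_{zd}.$$
\end{definition}

The difference $C^\lambda_y-H_y$ lies in the span of the $H_x$ with $x<y$. So $\{C_y^\lambda\}_{y\in W}$ is a basis of $\He$, and $C^\lambda_e=1$.

\begin{example}\label{ex:affine}
Let $W$ be of type $\widetilde A_2$ with $S=\{s_1,s_2,s_3\}$, and let $\lambda$ take the values $1,-1,0$ on the simple coroots. Then $S'=\{r,s_3\}$ with $r=s_1s_2s_1$. The group $W'$ is infinite dihedral, hence not parabolic. We find
$$C^\lambda_r=H_{s_1}C_{s_2}H_{s_1}^{-1}=C_r-v^{-1}C_{s_1s_2}-vC_{s_2s_1}+C_{s_1}+C_{s_2}.$$
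\end{example}

\section{Coset filtrations of Soergel bimodules}

In this section we prove \eqref{eq:pos1}.

\subsection{Soergel bimodules}\label{sub:soergel}
Let $R=S(\h^*)$, with $\h^*$ in degree $2$, and let $\mathbb{K}$ be its fraction field. Shifts are defined by $M(j)_i=M_{i+j}$, and the \emph{rank} of a graded free module $\bigoplus_a R(j_a)$ is $\sum_a v^{j_a}$. Tensor products over $R$ are written by juxtaposition, and $\Hom^\bullet$ denotes bimodule maps of all degrees.

Let $R_x$ be $R$ with right action $m\cdot f=x(f)m$. For $t\in T$ put $\Theta_t=R\otimes_{R^t}R(1)$. Then $R_xR_y\cong R_{xy}$, $R_x\Theta_t\cong\Theta_{xtx^{-1}}R_x$ and $R_t\Theta_t\cong\Theta_t$, and there is an exact sequence
\begin{equation}\label{eq:ses}
0\to R_t(-1)\to\Theta_t\to R(1)\to0 .
\end{equation}

The category $\B$ of Soergel bimodules is generated by the $B_s=\Theta_s$, $s\in S$, under tensor products, shifts, direct sums and direct summands. Let $\B'$ be generated in the same way by the $\Theta_r$, $r\in S'$. Up to shift, the indecomposable objects of these categories are denoted by $B_w$ ($w\in W$) and $B'_u$ ($u\in W'$).

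A \emph{standard filtration} of a bimodule $M$, relative to $W'$, is a finite filtration whose layers are finite direct sums of bimodules $R_z(j-\ell'(z))$, $z\in W'$, with longer elements $z$ occurring in smaller submodules. Let $m_z(M)\in\Pos$ be the sum of the $v^j$ over the summands indexed by $z$. We need two known results. They are stated for $W'$, and include the case $W'=W$.

\begin{enumerate}
\item[(S1)] (Soergel \cite[Sections 5 and 6]{So}.) Every $N\in\B'$ has a standard filtration. It also has a \emph{costandard} filtration, in the opposite order, with one summand $R_z(\ell'(z)-j)$ for each term $v^j$ of $m_z(N)$. If $M$ has a standard filtration, then $\Hom^\bullet(M,N)$ is graded free of rank $\sum_z\overline{m_z(M)\,m_z(N)}$, where $\overline v=v^{-1}$.
\item[(S2)] (Elias and Williamson \cite{EW}; see also \cite{Ri}.) One has $m_z(B'_u)=h'_{z,u}$.
\end{enumerate}

Statement (S1) requires a reflection faithful representation. The proof of (S2) requires in addition that it be real and carry a linear form $\rho$ such that $(u\rho)(\alpha_r^\vee)>0$ exactly when $ru>'u$, for $u\in W'$ and $r\in S'$. These conditions are inherited by $W'$ from $W$, because $W'\cap T=T'$ and $N'(u)=N(u)\cap T'$. Each statement involves only finitely many elements of $S'$, so the rank of $W'$ causes no difficulty.

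\subsection{Twisted flags}
Here we recall the twisted standard filtrations of \cite[Section 4]{Go}. Proofs are included because we need them for slightly more general bimodules.

All bimodules $M$ in this section are graded, finitely generated and torsion free on the left, and such that $\mathbb{K}\otimes_RM$ is the direct sum of the spaces
$$M^x=\{m\mid mf=x(f)m\text{ for all }f\in R\},\qquad x\in W.$$
The \emph{support} of $M$ is the finite set of $x$ with $M^x\neq0$. For $U\subseteq W$ put $\Gamma_UM=M\cap\bigoplus_{x\in U}M^x$. If $Us=U$, then
\begin{equation}\label{eq:commute}
\Gamma_U(MB_s)=(\Gamma_UM)B_s .
\end{equation}
Indeed, tensoring with $B_s$ is exact, the right hand side has support in $U$, and $(M/\Gamma_UM)B_s$ is torsion free with support outside $U$.

We say that $M$ has a \emph{$\lambda$-flag} if, for some admissible enumeration $x_1,\dots,x_n$ of a set containing its support, all the layers
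$$\Gamma_{\{x_1,\dots,x_i\}}M/\Gamma_{\{x_1,\dots,x_{i-1}\}}M$$
are free left $R$-modules. We write $r_{x_i}(M)$ for the rank of the $i$-th layer. The property passes to direct summands.

\begin{lemma}\label{lem:indep}
If $M$ has a $\lambda$-flag, then its layers are, up to isomorphism, the same for every admissible enumeration.
\end{lemma}

\begin{proof}
Two admissible enumerations of the support are related by exchanges of adjacent elements $x,y$ which are not joined by an arrow, that is, with $xy^{-1}\notin T$. Let $E$ be the subquotient formed by the two corresponding layers. It is free, and we claim that $E=\Gamma_{\{x\}}E\oplus\Gamma_{\{y\}}E$.

By reflection faithfulness, the linear forms $x(f)-y(f)$, $f\in\h^*$, span a space of dimension at least two. So for each prime $\mathfrak p\subset R$ of height one there is $f\in\h^*$ with $x(f)-y(f)\notin\mathfrak p$. The projection onto $E^x$ is given by
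$$m\mapsto\frac{mf-y(f)m}{x(f)-y(f)},$$
so it preserves $E_{\mathfrak p}$. It therefore preserves $E=\bigcap_{\mathfrak p}E_{\mathfrak p}$.
\end{proof}

Suppose that $M$ has a $\lambda$-flag, and let $Z=U\setminus U'$ with $U'\subseteq U$ open. Put
$$M^{[Z]}=\Gamma_UM/\Gamma_{U'}M .$$
Enumerate the support by listing first the elements of $U'$, then those of $Z$, then the others. This shows that $M^{[Z]}$ has a $\lambda$-flag, with ranks $r_x(M)$ for $x\in Z$. It does not depend on the pair $(U,U')$. For if $(V,V')$ is another pair, then the subquotient attached to $(U\cap V,U'\cap V')$ injects into the two subquotients and has the same graded dimension.

Define the character of $M$ by
$$\operatorname{ch}_\lambda(M)=\sum_x v^{\ell_\lambda(x)}\,r_x(M)\,H_x^\lambda .$$

\begin{lemma}\label{lem:char}
Suppose that $M$ has a $\lambda$-flag. Then so does $MB_s$ for $s\in S$, and whenever $x\to xs$ we have
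\begin{equation}\label{eq:ranks}
v^{-1}r_x(MB_s)=v\,r_{xs}(MB_s)=r_x(M)+r_{xs}(M).
\end{equation}
For $w\in W$, the bimodule $MB_w$ has a $\lambda$-flag and $\operatorname{ch}_\lambda(MB_w)=\operatorname{ch}_\lambda(M)C_w$.
\end{lemma}

\begin{proof}
Take an enumeration as in Lemma \ref{lem:order}(1), and let $E$ be the subquotient of $M$ attached to a pair $\{x,xs\}$. It is free on the left, and $f\in R^s$ acts on the right as $x(f)$ does on the left. Hence $EB_s$ is a direct sum of shifts of $R_xB_s$, with graded multiplicity $r_x(M)+r_{xs}(M)$. The first assertion now follows from \eqref{eq:commute} and \eqref{eq:ses}.

By \eqref{eq:step} we have $H_x^\lambda C_s=H^\lambda_{xs}+vH^\lambda_x$ and $H_{xs}^\lambda C_s=H^\lambda_x+v^{-1}H^\lambda_{xs}$. Comparing with \eqref{eq:ranks} gives $\operatorname{ch}_\lambda(MB_s)=\operatorname{ch}_\lambda(M)C_s$. By (S2) for $W$, a product $B_{s_1}\cdots B_{s_k}$ decomposes into the $B_w$ with the same multiplicities as $C_{s_1}\cdots C_{s_k}$ into the $C_w$. The last assertion follows by induction on $\ell(w)$.
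\end{proof}

\subsection{The layers attached to cosets}
Call $M$ \emph{pure} if it has a $\lambda$-flag and, for each $d\in D$, there is $N_d\in\B'$ with $M^{[W'd]}\cong N_dR_d$. Direct summands of pure bimodules are pure.

\begin{proposition}\label{prop:pure}
If $M$ is pure, then so is $MB$ for every $B\in\B$.
\end{proposition}

\begin{proof}
It is enough to treat $B=B_s$. Let $X=W'd$ with $d\in D$, and put $E=M^{[X\cup Xs]}$. By Lemma \ref{lem:order}(2) and \eqref{eq:commute}, we have $(MB_s)^{[X\cup Xs]}\cong EB_s$. If $s$ is neutral for $X$, then $r=dsd^{-1}$ lies in $S'$ and $EB_s\cong N_d\Theta_rR_d$, as required.

Assume that $s$ is not neutral. Exchanging $X$ and $Xs$ if necessary, we have $x\to xs$ for all $x\in X$, and an exact sequence
\begin{equation}\label{eq:E}
0\to N_{ds}R_{ds}\to E\to N_dR_d\to0 .
\end{equation}
For a bimodule $L$ with support in $X\cup Xs$, put
$$\Phi_1(L)=\Gamma_{Xs}(LB_s),\qquad\Phi_0(L)=LB_s/\Phi_1(L).$$
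We claim that these two functors are exact. Let $\mu=d^{-1}\lambda$. Since $s\mu\neq\mu$, we have $R=R^s\oplus R^s\mu$, so $LB_s=(L\otimes1)\oplus(L\otimes\mu)$. Consider the endomorphisms
$$p(m)=\lambda m-m\mu,\qquad q(m)=\lambda m-m\,s(\mu)$$
of $LB_s$. Over $\mathbb K$, the map $p$ is zero on the components indexed by $X$ and invertible on those indexed by $Xs$, and the opposite holds for $q$. Thus $qp=0$ and $\Phi_1(L)=\ker q$. For $l\in L$ we have
$$p(l\otimes1)=\lambda l\otimes1-l\otimes\mu,\qquad q(l\otimes1)=\bigl(\lambda l-l(\mu+s\mu)\bigr)\otimes1+l\otimes\mu .$$
So $LB_s=(L\otimes1)\oplus p(L\otimes1)$ and $\ker q=p(L\otimes1)$. As left modules, $\Phi_0(L)$ and $\Phi_1(L)$ are therefore naturally isomorphic to $L(1)$ and $L(-1)$. This proves the claim.

If $L$ is $NR_d$ or $NR_{ds}$ with $N\in\B'$, then \eqref{eq:ses} gives $\Phi_0(L)\cong NR_d(1)$ and $\Phi_1(L)\cong NR_{ds}(-1)$. Write $(MB_s)^{[X]}=\Phi_0(E)$ as $GR_d$. Applying $\Phi_0$ to \eqref{eq:E} yields an exact sequence
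\begin{equation}\label{eq:G}
0\to N_{ds}(1)\to G\to N_d(1)\to0 .
\end{equation}
The $\lambda$-flag of $MB_s$ gives $G$ a standard filtration relative to $W'$, and \eqref{eq:ranks} says that
$$m_z(G)=m_z(N_{ds}(1))+m_z(N_d(1))\qquad(z\in W').$$

We conclude as in \cite[Section 3.3]{XZ}. Apply the left exact functor $\Hom^\bullet(-,N_{ds}(1))$ to \eqref{eq:G}. By (S1), the graded dimension of the middle term is the sum of those of the outer terms. So the resulting sequence is short exact, the identity of $N_{ds}(1)$ extends to $G$, and \eqref{eq:G} splits. Hence $G\in\B'$. The same argument, with $\Phi_1$ and the shift $(-1)$, applies to $(MB_s)^{[Xs]}$.
\end{proof}

\begin{theorem}\label{thm:direct}
For all $y,w\in W$ we have $C_y^\lambda C_w\in\sum_z\Pos\,C_z^\lambda$.
\end{theorem}

\begin{proof}
For $y=ud$ with $u\in W'$ and $d\in D$, put
\begin{equation}\label{eq:My}
M_y=B'_uR_d(-\ell_\lambda(d)).
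\end{equation}
This bimodule is pure, and $\operatorname{ch}_\lambda(M_y)=C_y^\lambda$ by (S2) and \eqref{eq:length}. By Lemma \ref{lem:char}, the element $C_y^\lambda C_w$ is the character of $M_yB_w$. It is thus the sum, over all cosets $X$, of the characters of the bimodules $(M_yB_w)^{[X]}$. By Proposition \ref{prop:pure}, each of these is a direct sum of shifts of bimodules $M_z$.
\end{proof}

\section{Linear complexes attached to a flat subgroup}

In this section we lift the bimodules $M_y$ of \eqref{eq:My} to linear complexes over $\B$, and deduce \eqref{eq:pos2}.

\subsection{Rouquier complexes}
We work in the bounded homotopy category $K^b(\B)$, in which idempotents split. Its Grothendieck group is identified with $\He$ by $[B_w]=C_w$. Put
$$\HOM(A,A')=\bigoplus_{i,j\in\mathbb Z}\Hom(A,A'(j)[i]),$$
viewed as a left $R$-module. We call $i$ the cohomological degree.

Let $F_s=[B_s\to R(1)]$ and $F_s^{-1}=[R(-1)\to B_s]$ be the Rouquier complexes, with $B_s$ in degree zero. They are mutually inverse and satisfy the braid relations \cite{Ro}, so every braid determines a complex up to isomorphism. There are distinguished triangles
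\begin{equation}\label{eq:triangles}
F_s\to B_s\to R(1)\xrightarrow{[1]},\qquad R(-1)\to B_s\to F_s^{-1}\xrightarrow{[1]} .
\end{equation}
The functor of tensoring with $B_s$ is self-adjoint. We denote by $F_x^\mu$ and $F_x^\pm$ the complexes of the braids $\beta_x^\mu$ and $\beta_x^\pm$.

Let $K^{\leq0}$ (resp.\ $K^{\geq0}$) consist of the objects isomorphic to a complex whose term in each degree $i$ is a sum of bimodules $B_w(k)$ with $k\geq i$ (resp.\ $k\leq i$). Both classes are closed under extensions. An object lying in both is \emph{linear}: its minimal complex has only summands $B_w(i)$ in degree $i$. We use two known facts.

\begin{enumerate}
\item[(R1)] The complexes $F_x^{\rho}$ and $F_x^{-\rho}$ are linear (\cite[Theorem 6.9]{EW} and its dual version in \cite[Section 6]{Go}).
\item[(R2)] $\HOM(R,F_x^{-\rho})=0$ for $x\neq e$ (Libedinsky and Williamson \cite{LW}).
\end{enumerate}

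The next lemma transports these facts to other generic forms, by crossing one wall at a time along a reflection order in the sense of Dyer.

\begin{lemma}\label{lem:wall}
Let $\mu$ be generic and let $x\in W$.
\begin{enumerate}
\item The complex $F_x^\mu$ is linear.
\item If $\HOM(R,F_x^\mu)\neq0$, then there is a chain $e=x_0<x_1<\dots<x_k=x$ with $x_i=t_ix_{i-1}$, $t_i\in T$ and $\mu(\alpha_{t_i}^\vee)>0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\ell(x)$, for all $\mu$ at once. The case $x=e$ is clear. Choose $\eta\in\h^*$, positive on the simple coroots, such that the numbers $\tau_t=-\mu(\alpha_t^\vee)/\eta(\alpha_t^\vee)$, $t\in N(x)$, are distinct. Put $\mu_\tau=\mu+\tau\eta$. This form is generic for all but countably many $\tau$. The complex $F_x^{\mu_\tau}$ equals $F_x^{\rho}$ for $\tau\gg0$ and $F_x^{-\rho}$ for $\tau\ll0$, and it changes only at the values $\tau_t$.

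Fix a reduced word for $x$, and let $s$ be the letter corresponding to $t\in N(x)$. Just above and just below $\tau_t$, the complex $F_x^{\mu_\tau}$ is
$$G_+=AF_sA'\qquad\text{and}\qquad G_-=AF_s^{-1}A'$$
respectively, with the same $A$ and $A'$. Deleting the letter $s$ gives a word for $tx$, and applies $t$ to the coroots attached to the later letters. The form $\mu_{\tau_t}$ is fixed by $t$ and does not vanish on these coroots, so their signs do not change. Hence $Y=AA'$ is isomorphic to $F_{tx}^{\mu_\tau}$ for generic $\mu_\tau$ with $\tau$ close to $\tau_t$. By induction $Y$ is linear. From \eqref{eq:triangles} we get triangles
$$G_+\to AB_sA'\to Y(1)\xrightarrow{[1]},\qquad Y(-1)\to AB_sA'\to G_-\xrightarrow{[1]} .$$

Both $Y(1)$ and $Y(-1)[1]$ lie in $K^{\leq0}$, so $G_+\in K^{\leq0}$ implies $G_-\in K^{\leq0}$. Both $Y(-1)$ and $Y(1)[-1]$ lie in $K^{\geq0}$, so $G_-\in K^{\geq0}$ implies $G_+\in K^{\geq0}$. Starting from (R1) at the two ends of the line, we obtain (1).

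Now suppose that $\HOM(R,F_x^\mu)\neq0$. By (R2), there is $t\in N(x)$ with $\tau_t<0$ for which $\HOM(R,G_+)\neq0$ and $\HOM(R,G_-)=0$. The triangles force $\HOM(R,Y)\neq0$. By induction there is a chain from $e$ to $tx$ on whose coroots $\mu_\tau$ is positive, for some $\tau<0$. Then $\mu$ is positive on them too. As $\mu(\alpha_t^\vee)=-\tau_t\,\eta(\alpha_t^\vee)>0$, the chain extends to $x$.
\end{proof}

In particular, all the complexes $F_x^+$ and $F_x^-$ are linear.

\subsection{Orthogonality within a coset}
For $\lambda=0$, the following is the formula of \cite{LW}.

\begin{proposition}\label{prop:orth}
Let $x$ and $y$ lie in the same coset of $W'$. If $x\neq y$, then $\HOM(F_x^+,F_y^-)=0$. If $x=y$, it is isomorphic to $R$, placed in cohomological degree zero.
\end{proposition}

\begin{proof}
We use induction on $\ell(x)$. Let $x=e$, so that $y\in W'$. The case $y=e$ is clear, so let $y\ne e$. Choose a generic $\mu$ which has the same sign as $\lambda-\delta\rho$, for small $\delta>0$, on the coroots of the finite set $\bigcup_{z\leq y}N(z)$. Then $F_y^-=F_y^\mu$. If $\HOM(R,F_y^-)\neq0$, Lemma \ref{lem:wall} gives a chain from $e$ to $y$ with $\lambda(\alpha_{t_i}^\vee)>0$ for all $i$. Take $\omega\in\h$ on which all simple roots are positive. By \eqref{eq:kappa}, the function $\kappa_{\lambda,\omega}$ increases strictly along the chain. This is impossible, since it is constant on $W'$.

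Now let $xs<x$ with $s\in S$. It suffices to show that
\begin{equation}\label{eq:reduce}
\HOM(F_x^+,F_y^-)\cong\HOM(F_{xs}^+,F_{ys}^-).
\end{equation}
If $\varepsilon^+(x,s)=\varepsilon^-(y,s)$, this follows by tensoring both arguments with the same invertible complex.

Otherwise $s$ is neutral and $ys<y$. Then $F_x^+\cong F_{xs}^+F_s$ and $F_{ys}^-\cong F_y^-F_s$. The elements $xs$ and $y$ lie in the same coset, and they are distinct because only $y$ has $s$ as a right descent. So $\HOM(F_{xs}^+,F_y^-)=0$ by induction. Using the first triangle in \eqref{eq:triangles} twice, we get
$$\HOM(F_x^+,F_y^-)\cong\HOM(F_{xs}^+B_s,F_y^-)\cong\HOM(F_{xs}^+,F_y^-B_s)\cong\HOM(F_{xs}^+,F_{ys}^-),$$
which is \eqref{eq:reduce}.
\end{proof}

\subsection{Lifting the Soergel bimodules of the subgroup}
Let $\us=s_1\cdots s_k$ be a word in $S$, and let $d_i\in D$ represent the coset $W's_1\cdots s_i$. We say that $\us$ \emph{ends} in $W'd_k$. The $i$-th letter is \emph{neutral} if $s_i$ is neutral for $W'd_{i-1}$, and it then determines the reflection $d_{i-1}s_id_{i-1}^{-1}\in S'$. Define a complex $J(\us)=J_1\cdots J_k$ by
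$$J_i=\begin{cases}B_{s_i}&\text{if the $i$-th letter is neutral,}\\ F_{s_i}^{\varepsilon},\quad\varepsilon=\operatorname{sgn}\lambda(d_{i-1}\alpha_{s_i}^\vee),&\text{otherwise.}\end{cases}$$

Let $r_1,\dots,r_n\in S'$ be the reflections determined by the neutral letters, and let $d=d_k$. The complexes $F_s$ and $F_s^{-1}$ have cohomology only in degree zero, where it is $R_s(-1)$ and $R_s(1)$ respectively. All the bimodules involved are free on each side. Hence $J(\us)$ has cohomology only in degree zero, and
\begin{equation}\label{eq:H0}
H^0(J(\us))\cong N(\us)R_d(-\ell_\lambda(d)),\qquad N(\us)=\Theta_{r_1}\cdots\Theta_{r_n}.
\end{equation}
If $\us$ is a reduced word for $y$, then $r_1\cdots r_n=\phi(y)$ and $n=|N(y)\cap T'|=\ell'(\phi(y))$. In that case $F_y^\pm$ is obtained from $J(\us)$ by replacing each factor $B_{s_i}$ with $F_{s_i}^{\pm1}$.

\begin{lemma}\label{lem:flags}
The complex $J(\us)$ is an iterated extension of complexes $F_{zd}^+(j)$, with one factor for each $z\in W'$ and each term $v^j$ of $m_z(N(\us))$. It is also an iterated extension of the complexes $F_{zd}^-(-j)$, for the same pairs $(z,j)$.
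\end{lemma}

\begin{proof}
We add one letter $s$ at a time. If it is not neutral, it turns each $F_{zd}^\pm$ into $F_{zds}^\pm$ and leaves $N(\us)$ unchanged. Suppose that it is neutral, with reflection $r$. For $x=zd$ we have $xs=zrd$, and $xs>x$ if and only if $zr>'z$. By \eqref{eq:triangles}, the complex $F_x^\pm B_s$ is an extension, in some order, of $F_{xs}^\pm$ and $F_x^\pm(\pm1)$ if $xs>x$, and of $F_{xs}^\pm$ and $F_x^\pm(\mp1)$ if $xs<x$. For the upper sign this is the rule for right multiplication by $C'_r$ in the standard basis of the Hecke algebra of $W'$, which also computes the $m_z(N(\us)\Theta_r)$. For the lower sign it is the same rule with $v$ inverted.
\end{proof}

\begin{proposition}\label{prop:ff}
Let $\us$ and $\us'$ end in the same coset. Then $\HOM(J(\us),J(\us'))$ is concentrated in cohomological degree zero, and $H^0$ maps it isomorphically onto $\Hom^\bullet(N(\us),N(\us'))$.
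\end{proposition}

\begin{proof}
Use the first filtration of Lemma \ref{lem:flags} for $J(\us)$ and the second for $J(\us')$. By Proposition \ref{prop:orth}, all the resulting long exact sequences are concentrated in cohomological degree zero. Therefore $\HOM(J(\us),J(\us'))$ is graded free of rank $\sum_z\overline{m_z(N(\us))\,m_z(N(\us'))}$. By (S1), the target has the same rank.

It remains to prove injectivity. After applying $\mathbb K\otimes_R-$, both complexes consist of direct sums of the simple bimodules $\mathbb K\otimes_RR_x$. A map between such complexes which vanishes on cohomology is null-homotopic. Localization commutes with $\Hom^\bullet$ for finitely generated bimodules, so any element of the kernel of $H^0$ is torsion. As the source is free, the kernel is zero.
\end{proof}

Let $y=ud$ with $u\in W'$, $d\in D$, and let $\us$ be a reduced word for $y$. Then $B'_u$ is a direct summand of $N(\us)$. By Proposition \ref{prop:ff}, the corresponding idempotent lifts to $J(\us)$. We obtain a direct summand $K_y$ of $J(\us)$ with $H^0(K_y)\cong M_y$.

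\subsection{Linearity and inverse positivity}

\begin{proposition}\label{prop:linear}
The complex $K_y$ is linear, and its class in $\He$ is $C_y^\lambda$.
\end{proposition}

\begin{proof}
Write $y=ud$ and $X=W'd$. We show that both filtrations of Lemma \ref{lem:flags} pass to the summand $K_y$.

Let $\D_n$ be the thick subcategory of $K^b(\B)$ generated by the grading shifts of the $J(\us)$, for words $\us$ ending in $X$ with at most $n$ neutral letters. Put $\D_{-1}=0$ and $\D=\bigcup_n\D_n$. By \eqref{eq:triangles}, we stay in $\D_n$ if we replace some factors $B_s$ of such a complex by $F_s^{\pm1}$. Together with Lemma \ref{lem:flags}, this shows that $\D_n$ is generated by the shifts of the $F_{zd}^+$ with $\ell'(z)\leq n$, and also by the shifts of the corresponding $F_{zd}^-$.

The cone of the composite $F_s\to B_s\to F_s^{-1}$ is an extension of $R(1)$ and $R(-1)[1]$. Let $x=zd$ with $\ell'(z)=n$. Applying this composite successively at the neutral letters of a reduced word for $x$ gives a map
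$$c_x:F_x^+\to F_x^- .$$
Deleting a neutral letter does not affect the cosets attached to the other letters, so the cone of $c_x$ lies in $\D_{n-1}$. By Proposition \ref{prop:orth} we have $\HOM(F_x^+,\D_{n-1})=0$. Hence composition with $c_x$ identifies $\HOM(F_x^+,F_x^+)=R$ with $\HOM(F_x^+,F_x^-)$.

Consider an object $A\in\D$ such that the modules $\HOM(A,F_x^-)$, $x\in X$, are graded free of finite rank, concentrated in cohomological degree zero, and almost all zero. These conditions hold for $J(\us)$ by Lemma \ref{lem:flags} and Proposition \ref{prop:orth}, hence for its summand $K_y$. If all these modules vanish, then $A=0$.

Otherwise choose $x=zd$ with $\HOM(A,F_x^-)\neq0$ and $n=\ell'(z)$ minimal. Then $\HOM(A,\D_{n-1})=0$, so $c_x$ induces an isomorphism $\HOM(A,F_x^+)\cong\HOM(A,F_x^-)$. A homogeneous basis of this module defines the map $f$ in a triangle
$$A'\to A\xrightarrow{f}\bigoplus_aF_x^+(j_a)\xrightarrow{[1]},$$
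and $f$ induces an isomorphism on $\HOM(-,F_x^-)$. So $\HOM(A',F_x^-)=0$. For the other $x'\in X$, Proposition \ref{prop:orth} gives $\HOM(A',F_{x'}^-)\cong\HOM(A,F_{x'}^-)$. We may thus repeat the construction with $A'$.

It follows that $K_y$ is an iterated extension of complexes $F_{zd}^+(j)$, with the shortest elements $z$ occurring as quotients. By \eqref{eq:length}, the only cohomology of such a factor is
$$H^0(F_{zd}^+(j))\cong R_z(j-\ell'(z))\,R_d(-\ell_\lambda(d)).$$
So applying $H^0$ produces a standard filtration of $B'_u$. By (S2), the factors $F_{zd}^+(j)$ correspond to the terms $v^j$ of $h'_{z,u}$. Hence the class of $K_y$ is $C_y^\lambda$. Moreover $j\geq0$ for every factor, and $F_{zd}^+$ is linear by Lemma \ref{lem:wall}. Therefore $K_y\in K^{\leq0}$.

Now reverse all arrows in this construction, using the modules $\HOM(F_x^+,A)$ and maps $\bigoplus_aF_x^-(j_a)\to A$. This expresses $K_y$ as an iterated extension of shifts of the $F_{zd}^-$, and $H^0$ turns it into a costandard filtration of $B'_u$. By (S1) and (S2), the factors are the $F_{zd}^-(-j)$ for the terms $v^j$ of $h'_{z,u}$. Therefore $K_y\in K^{\geq0}$.
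\end{proof}

\begin{theorem}\label{thm:inverse}
For $y\in W$ we have $C_y^\lambda=\sum_{x\leq y}(-1)^{\ell(y)-\ell(x)}\,b_{x,y}\,C_x$ with $b_{x,y}\in\Pos$. The coefficient of $v^i$ in $b_{x,y}$ is the multiplicity of $B_x(i)$ in degree $i$ of the minimal complex of $K_y$.
\end{theorem}

\begin{proof}
Call this multiplicity $n_{x,i}$. By Proposition \ref{prop:linear},
$$C_y^\lambda=\sum_{x,i}n_{x,i}(-v)^iC_x ,$$
and only elements $x\leq y$ occur, by triangularity. Consider the ring automorphism of $\He$ given by $v\mapsto-v$ and $H_s\mapsto-H_s$. It multiplies $C_x$ and $H_x^\lambda$ by $(-1)^{\ell(x)}$, and $h'_{z,u}$ by $(-1)^{\ell'(u)-\ell'(z)}$. As $\ell'$ and $\ell$ have the same parity on $W'$, it multiplies $C_y^\lambda$ by $(-1)^{\ell(y)}$. So $n_{x,i}=0$ unless $i\equiv\ell(y)-\ell(x)\pmod 2$.
\end{proof}

\section{Pattern inequalities}\label{sec:patterns}

\subsection{Proof of the inequalities}
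We now set $v=1$. The passage from positivity to the inequalities is the one used by Billey and Braden \cite{BB}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $\lambda$ cutting out $W'$. At $v=1$, the element $H_x^\lambda$ becomes $x\in\mathbb Z[W]$.

(1) Write $C_w=\sum_ya_{y,w}C_y^\lambda$. By Theorem \ref{thm:direct} applied to $C_e^\lambda=1$, we have $a_{y,w}(1)\geq0$. By triangularity, $a_{y,w}=0$ unless $y\leq w$. For $z\in W'x$, comparing coefficients of $z$ gives
\begin{equation}\label{eq:P}
P_{z,w}(1)=\sum_{y\in W'x,\ y\leq w}P'_{\phi(z),\phi(y)}(1)\,a_{y,w}(1).
\end{equation}
If $z$ is maximal in the range of summation, this reads $a_{z,w}(1)=P_{z,w}(1)$. Now take $z=x$ in \eqref{eq:P}. All terms are nonnegative, and keeping only those with $y$ maximal gives (1).

(2) Inverting Definition \ref{def:hybrid} gives
$$H_w^\lambda=\sum_{y\in W'w}(-1)^{\ell(w)-\ell(y)}\,g'_{\phi(y),\phi(w)}\,C_y^\lambda ,$$
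and the same holds with $w$ replaced by any $z\in W'w$. Substitute Theorem \ref{thm:inverse}, set $v=1$ and compare coefficients of $C_x$. We obtain
\begin{equation}\label{eq:Q}
Q_{x,z}(1)=\sum_{y\in W'w,\ y\geq x}b_{x,y}(1)\,Q'_{\phi(y),\phi(z)}(1).
\end{equation}
If $z$ is minimal in the range of summation, this reads $b_{x,z}(1)=Q_{x,z}(1)$. The polynomials $Q'$ have nonnegative coefficients by \cite[Remark 6.10]{EW}. So taking $z=w$ in \eqref{eq:Q} and keeping only the terms with $y$ minimal gives (2).
\end{proof}

Recall that $w$ is \emph{rationally smooth} if $P_{x,w}=1$ for all $x\leq w$.

\begin{corollary}
Let $W'$ be flat. If $x\leq w$ and $W'x=W'w$, then
$$P_{x,w}(1)\geq P'_{\phi(x),\phi(w)}(1)\qquad\text{and}\qquad Q_{x,w}(1)\geq Q'_{\phi(x),\phi(w)}(1).$$
If $w$ is rationally smooth in $W$, then $\phi(w)$ is rationally smooth in $W'$.
\end{corollary}

\begin{proof}
Keep only the term $y=w$ in Theorem \ref{thm:A}(1) and the term $y=x$ in Theorem \ref{thm:A}(2). If $w$ is rationally smooth, we get $P'_{z,\phi(w)}(1)\leq1$ for all $z\leq'\phi(w)$. These polynomials have constant term $1$ and nonnegative coefficients, so they equal $1$.
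\end{proof}

\subsection{Examples}

\begin{example}
In the setting of Example \ref{ex:affine}, let $x=e$ and $w=s_1s_2s_3s_1$. The elements of $W'$ below $w$ are $e$, $r$ and $s_3$, and the last two are maximal. Theorem \ref{thm:A} gives $P_{e,w}(1)\geq2$. This is sharp, since $P_{e,w}=1+q$.
\end{example}

\begin{example}
The pattern map is defined for every reflection subgroup, but Theorem \ref{thm:A} fails without flatness. Let $W=\langle s,t\rangle$ be dihedral of order $12$, let $W'=\langle s,tst\rangle$, and take $x=e$ and $w=tstst$. The elements of $W'$ below $w$ are $e$, $s$, $tst$, $stst$ and $tsts$, and the last two are maximal. All nonzero Kazhdan-Lusztig polynomials of dihedral groups equal $1$, so the inequality would read $1\geq2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} S.~C. Billey and T.~Braden, \emph{Lower bounds for Kazhdan-Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003), 321--332.

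\bibitem{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003), 209--216.

\bibitem{DySub} M.~Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990), 57--73.

\bibitem{DyGraph} M.~Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. \textbf{78} (1991), 185--191.

\bibitem{DyRank} M.~Dyer, \emph{Rank two detection of singularities of Schubert varieties}, preprint (2001).

\bibitem{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014), 1089--1136.

\bibitem{GXZ} K.~Gan, X.~Xie and Q.~Zhou, \emph{Relative Rouquier linearity and inverse hybrid Kazhdan-Lusztig positivity}, arXiv:2611.00882.

\bibitem{Go} T.~Gobet, \emph{Twisted filtrations of Soergel bimodules and linear Rouquier complexes}, arXiv preprint (2016).

\bibitem{GH} I.~Grojnowski and M.~Haiman, \emph{Affine Hecke algebras and positivity of LLT and Macdonald polynomials}, preprint (2007).

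\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem{LW} N.~Libedinsky and G.~Williamson, \emph{Standard objects in 2-braid groups}, Proc. Lond. Math. Soc. \textbf{109} (2014), 1264--1280.

\bibitem{Ri} S.~Riche, \emph{La th\'eorie de Hodge des bimodules de Soergel (d'apr\`es Soergel et Elias-Williamson)}, S\'eminaire Bourbaki, arXiv:1711.02464.

\bibitem{Ro} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. \textbf{406} (2006), 137--167.

\bibitem{So} W.~Soergel, \emph{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007), 501--525.

\bibitem{XZ} X.~Xie and Q.~Zhou, \emph{Parabolic filtrations of Soergel bimodules}, arXiv:2610.33490.

\end{thebibliography}

\end{document}
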